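\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\sco}{\operatorname{sc}}
\newcommand{\base}{\operatorname{base}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title{The size of the mass gap for finite connections in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fribergh and Hammond proved that a long finite cluster in supercritical bond
percolation on $\Z^d$, $d\ge3$, pays an additional exponential price if it has
no renewal point. We determine how large this mass gap can be. Call a height an
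$R$-renewal level if the cluster has width at most $R$ there. Let $\zeta$ be the
exponential decay rate, in the height, of the probability of a finite cluster,
and let $\zeta_R$ be the rate for clusters with no interior $R$-renewal level.
For every $p>p_c$, every direction and every $R\ge0$, we prove that
\[
 e^{-C(R+1)}\le 2\zeta-\zeta_R\le Ce^{-cR}.
\]
Thus the gap $\zeta_R-\zeta$ converges exponentially fast to the mass $\zeta$,
but never attains it. We deduce that point-to-plane probabilities in lattice
directions have an expansion in exponentials with error
$O(e^{-(2\zeta-\varepsilon)u})$, and that the Laplace transform of the finite
connectivity is meromorphic on the tube over the interior of twice the Wulff
body. The proofs apply also in the subcritical phase, and they include a short
derivation of the original mass gap.
\end{abstract}

\maketitle

\section{Introduction}

The rigorous form of the theory of Ornstein and Zernike \cite{OZ} describes a
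long connection as a chain of irreducible pieces. The description is useful when
a single long piece is exponentially less likely than an unrestricted connection
of the same length. The difference between the two decay rates is the
\emph{mass gap}. Its positivity was proved for subcritical percolation in
\cite{CCC,CI}. For finite connections in the supercritical phase and $d\ge3$,
where monotonicity and the BK inequality are not available, it was proved for $p$
close to one in \cite{CG}, and for all $p>p_c$ by Fribergh and Hammond \cite{FH}.

The theorem of \cite{FH} does not say how large the gap is. There is a natural
candidate. A cluster that is never narrow can consist of two distant strands, and
each strand should pay the full rate. This suggests that the gap equals the mass,
once the notion of renewal allows a sufficiently large bounded width. In this
article we prove that the prediction is correct up to an error that is
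exponentially small in the width, and that this error is really present.

\subsection{Setting, renewal structure and the mass gap}

Let $\PP$ denote bond percolation on $\Z^d$ with $d\ge3$ and $p\in(p_c,1)$, and
put $q=1-p$. All results and proofs below hold equally when $d\ge2$ and
$p\in(0,p_c)$. Distances and diameters refer to the supremum norm unless we say
otherwise.

Fix a direction $\ell\in\R^d$, normalised so that $\max_i|\ell_i|=1$. By symmetry
we may suppose that $\ell_d=1$. (The Euclidean normalisation in \cite{FH} only
rescales heights and rates.) The \emph{height} of $x\in\Z^d$ is $x\cdot\ell$. The
\emph{band} at level $h\in\R$ is
\[
 B_h=\{x\in\Z^d: h-1<x\cdot\ell\le h\}.
\]
The projection $\pi(x)=(x_1,\dots,x_{d-1})$ maps each band bijectively onto
$\Z^{d-1}$. An edge changes height by at most one, so that
\begin{equation}\label{e.cross}
 \text{a path with a vertex of height $\le h$ and a vertex of height $>h-1$
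 meets $B_h$.}
\end{equation}

An \emph{animal} is a finite, non-empty, connected subset $A$ of $\Z^d$. Write
$\min A$ and $\max A$ for its least and greatest heights, and
$H(A)=\max A-\min A$. Its \emph{base} and \emph{head} are the lexicographically
first vertices at these two heights. Its weight $w(A)$ is the probability that
$A$ is the vertex set of an open cluster. A starred sum runs over translation
classes, or equivalently over animals based at the origin. Put
\[
 F(s)=\ssum_A w(A)e^{sH(A)},\qquad \zeta=\sup\{s:F(s)<\infty\}.
\]
The \emph{mass} $\zeta\in(0,\infty)$ is the point-to-plane decay rate of
\cite{FH}.

Let $R\ge0$ be an integer. An \emph{$R$-renewal level} of $A$ is the height $h$
of a vertex of $A$ such that $\diam\pi(A\cap B_h)\le R$. The animal is
\emph{$R$-irreducible} if it has no $R$-renewal level in $(\min A,\max A)$. Put
\[
 F_R(s)=\ssum_{A\ R\text{-irreducible}} w(A)e^{sH(A)},\qquad
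 \zeta_R=\sup\{s:F_R(s)<\infty\}.
\]
The rate $\zeta_R$ is non-decreasing in $R$.

The $0$-renewal levels are the renewal levels of \cite{FH}. The sausages of that
paper are $0$-irreducible, and adding at most one vertex at each end turns a
$0$-irreducible animal into a sausage. Their occurrence probabilities agree with
cluster probabilities up to a constant factor \cite[Section 14.1]{FH}. The
supremum of the exponents $\theta$ allowed in the mass gap theorem
\cite[Theorem 1.1]{FH} is therefore $\zeta_0-\zeta$, and that theorem asserts
that $\zeta_0>\zeta$. Our main result is the following.

\begin{theorem}[Size of the mass gap]\label{t.gap}
We have $\zeta_0>\zeta$. Moreover, there are $c,C\in(0,\infty)$, depending only
on $d$, $p$ and $\ell$, such that for every $R\ge0$,
\[
 e^{-C(R+1)}\;\le\;2\zeta-\zeta_R\;\le\;Ce^{-cR}.
\]
In particular, $\sup_R(\zeta_R-\zeta)=\zeta$, and the supremum is not attained.
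\end{theorem}

The right-hand inequality comes from an estimate that also covers clusters which
are wide during only part of their length. Let $S_h=B_{h-1}\cup B_h$ be the
\emph{double band}, and let $A_h=\pi(A\cap S_h)$ be the \emph{section} of $A$ at
level $h$. The level is \emph{occupied} if $A_h\neq\varnothing$; the occupied
levels form the interval $[\min A,\max A+2)$. The level is \emph{$R$-wide} if
$\diam A_h>R$. Let $T_R(A)$ be the Lebesgue measure of the set of $R$-wide
levels. If $h\in[\min A,\max A+1)$, then $A$ has a vertex whose height $h^*$ lies
in $(h-1,h]$, and $B_{h^*}\subseteq S_h$. Hence, for such $h$,
\begin{equation}\label{e.wide}
 \text{either $h$ is $R$-wide, or $(h-1,h]$ contains an $R$-renewal level.}
\end{equation}

\begin{theorem}[Renewal abundance]\label{t.abundance}
There are $c>0$ and $R_0$ such that, for $R\ge R_0$,
\[
 \ssum_A w(A)\exp\bigl\{(\zeta-e^{-cR})\,(H(A)+T_R(A))\bigr\}<\infty .
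\]
\end{theorem}

A wide level is thus charged twice. Under the conditioning on height about $u$
that is used in \cite{FH}, and for $a\in(0,1]$, the probability that $T_R\ge au$
is at most $C_R\exp\{-(a\zeta-2e^{-cR})u\}$. This may be compared with
\cite[Theorem 1.2]{FH}, in which both the density of renewals and the exponential
rate are unspecified positive constants.

\subsection{Point-to-plane asymptotics}

Call $\ell$ a \emph{lattice} direction if the heights of vertices form a discrete
group $\lambda\Z$. For such directions, \cite[Theorem 1.3]{FH} gives the
probability that the origin is the base of a finite cluster of height $u$ as
$\kappa e^{-\zeta u}+O(e^{-(\zeta+c)u})$, for some $c>0$. We continue the
expansion to every order below $2\zeta$.

\begin{theorem}[Expansion up to twice the mass]\label{t.expansion}
In every direction, $F$ and each of the functions $F_R$ extend meromorphically to
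$\{\operatorname{Re}s<2\zeta\}$. In a lattice direction, for every
$\varepsilon>0$ there are finitely many $z_j\in\mathbb C$ with
$\zeta\le\operatorname{Re}z_j\le2\zeta-\varepsilon$, and polynomials $P_j$, such
that for $u\in\lambda\mathbb N$,
\[
 \ssum_{H(A)=u}w(A)=\sum_jP_j(u)e^{-z_ju}+O\bigl(e^{-(2\zeta-\varepsilon)u}\bigr).
\]
An expansion of the same form holds for the sum over $R$-irreducible animals.
\end{theorem}

Since $\zeta_R<2\zeta$, each $\zeta_R$ is a pole of $F_R$, by Landau's theorem.
These poles accumulate at $2\zeta$.

\subsection{Ornstein--Zernike consequences}

Let $\tau^{\rm f}(x)$ be the probability that $0$ and $x$ lie in the same finite
cluster, and put $\chi^{\rm f}(t)=\sum_x\tau^{\rm f}(x)e^{t\cdot x}$. The
\emph{Wulff body} $\mathcal W$ is the closure of the convex set
$\{t\in\R^d:\chi^{\rm f}(t)<\infty\}$. The Ornstein--Zernike asymptotic of
\cite{FH} is derived from the behaviour of renewal series near
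$\partial\mathcal W$. The next result reaches twice as far.

\begin{theorem}[Continuation to the doubled Wulff body]\label{t.tube}
The function $\chi^{\rm f}$ extends meromorphically to
$\{t\in\mathbb C^d:\operatorname{Re}t\in2\operatorname{int}\mathcal W\}$.
\end{theorem}

\subsection{Related work and further directions}

Two ideas from recent work enter our argument. Fribergh and Hammond
\cite[Section 4.1]{FH} bound the coarse-grained surface of a finite cluster and
infer that most of its cross-sections are small. Lemma~\ref{l.surface} is a
version of this estimate. Aoun and Khettabi \cite{AK} obtain the
Ornstein--Zernike asymptotic by cutting the cluster along surfaces that meet few
of its edges and paying to close these edges. Lemma~\ref{l.cut} rests on the same
principle. We prove both lemmas here. Neither paper identifies the size of the
gap.

In the subcritical phase, the principle that each strand pays for its own length
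underlies the skeleton estimates of \cite{CI} and the large deviation principle
of \cite{KS}. In the language of lattice field theory, $2\zeta$ is the
two-particle threshold; for perturbative analyses of particle structure in spin
systems, see \cite{PL,BF}. The use of connectivity partitions as the states of a
transfer matrix is standard. Planar supercritical percolation is excluded from
our results: its long finite clusters are bounded by two repelling dual paths,
and the Ornstein--Zernike law fails \cite{CIL}.

Theorem~\ref{t.gap} shows that the factor two is optimal for the mass gap. We do
not prove the corresponding optimality in Theorems~\ref{t.expansion} and
\ref{t.tube}, namely that $F$ and $\chi^{\rm f}$ admit no further meromorphic
continuation. Nor do we identify the exponential rate at which
$2\zeta-\zeta_R$ vanishes, and our constants are not uniform as $p\to p_c$.

\smallskip
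\noindent\textbf{Organisation.}
Section~\ref{s.tools} presents the method in overview and develops its tools.
Theorem~\ref{t.abundance} is proved in Section~\ref{s.wide}.
Section~\ref{s.renewal} derives Theorems~\ref{t.expansion} and \ref{t.tube} and
the inequality $\zeta_0>\zeta$. Section~\ref{s.dead} completes the proof of
Theorem~\ref{t.gap}. Constants $c,C$ may change from line to line. They do not
depend on $R$ unless this is indicated.

\section{The cutting method}\label{s.tools}

\subsection{The method in overview}

Cut a cluster at levels where its section is small, and treat each resulting
piece as a finite cluster in its own right. Each piece then pays $\zeta$ per unit
of its height, so that a level met by two pieces pays $2\zeta$. Each cut,
however, loses a factor in the estimate. Regularly spaced cuts therefore yield
only an approximate bound, Proposition~\ref{p.strands}.

To obtain an exponentially small error, we cut only around places that have
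already paid a price $e^{-cR}$. A geometric lemma shows that, in the long slabs
between such places, distant strands cannot be connected to each other. They
belong to different pieces without any further cutting.

The value $2\zeta$ is not attained because the second strand need not be
continuous. It may be a succession of long dead ends. Each is attached at cost
$e^{-CR}$, while the freedom to choose its length supplies unbounded entropy.

\subsection{Coarse-grained percolation}

Call a level $h$ \emph{$m$-crowded} if $|A_h|>m$. Let $\Cr_m(A)$ be the measure
of the set of such levels. The next lemma is the only place where the phase and
the dimension matter.

\begin{lemma}[Surface bound]\label{l.surface}
There is $c_0>0$ such that, for every $b<\infty$ and all sufficiently large $m$,
\[
 \ssum_A w(A)\exp\{c_0\diam A+b\Cr_m(A)\}<\infty .
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the cluster of the origin. The sum is at most the expectation
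of the same exponential on the event that $\mathcal C$ is finite. If $p<p_c$,
then $|\mathcal C|$ has an exponential tail \cite[Theorem 6.75]{G}, and it
suffices to note that $\diam\mathcal C\le|\mathcal C|$ and
$\Cr_m(\mathcal C)\le2|\mathcal C|/m$.

Let $p>p_c$ and $d\ge3$. For even $K$ and $v\in\Z^d$, put $Q_v=Kv+[0,K)^d$ and
$Q_v^+=Kv+[-2K,3K)^d$. Call $v$ \emph{good} if $Q_v$ contains an open path of
diameter at least $K/2$, and all open paths in $Q_v^+$ of diameter at least $K/2$
are connected to one another in $Q_v^+$. The probability that $v$ is good tends
to one as $K\to\infty$; see \cite{GM,P} or \cite[Section 7.4]{G}.

Suppose that $K\le\diam\mathcal C<\infty$. Let $\widehat{\mathcal C}$ be the set
of $v$ for which $Q_v$ meets $\mathcal C$. Let $\Gamma$ be the set of sites at
distance one from $\widehat{\mathcal C}$ that are joined to infinity by a
nearest-neighbour path avoiding $\widehat{\mathcal C}$. The set $\Gamma$ is
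connected, by \cite[Lemma 2.23]{K}; see also \cite{T}. No $v\in\Gamma$ is good.
Indeed, $Q_v^+$ contains an open path of $\mathcal C$ of diameter at least $K/2$,
which goodness would connect to $Q_v$.

The set $\Gamma$ contains a site $je_1$ with $0<j\le|\Gamma|$. Goodness is
independent at distinct sites that are congruent modulo $5$. Counting connected
sets therefore shows that $|\Gamma|$ has an exponential tail, once $K$ is fixed
large enough. Since $\Gamma$ extends beyond $\widehat{\mathcal C}$ in every
coordinate direction, $\diam\mathcal C\le K(|\Gamma|+1)$.

Let $\Gamma_h$ be the set of $v\in\Gamma$ such that $Q_v$ has a vertex with
height in $(h-3,h+1]$. Take $x\in\mathcal C\cap S_h$ and $i\le d-1$. As $d\ge3$,
we may choose $j\le d-1$ with $j\ne i$. Walk from $x$ to infinity by steps $e_j$,
each followed if necessary by a step $\pm e_d$ that returns to $S_h$. The box
visited after the last box of $\widehat{\mathcal C}$ belongs to $\Gamma_h$, and
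its $i$th coordinate is $\lfloor x_i/K\rfloor$. Thus $x_i$ takes at most
$K|\Gamma_h|$ values, and $|\mathcal C_h|\le(K|\Gamma_h|)^{d-1}$. A given site
lies in $\Gamma_h$ for a set of levels of measure at most $dK+4$. Hence
\[
 \Cr_m(\mathcal C)\le K(dK+4)\,m^{-1/(d-1)}|\Gamma| ,
\]
and the lemma follows from the exponential tail of $|\Gamma|$.
\end{proof}

In particular, $\zeta>0$. H\"older's inequality also gives the following. If
$\Phi\ge0$ and $0<\alpha<1$, then
\begin{equation}\label{e.holder}
 \ssum_A w(A)e^{\Phi(A)}<\infty\quad\Longrightarrow\quad
 \ssum_A w(A)e^{\alpha\Phi(A)+\delta\diam A}<\infty\ \text{ for some }\delta>0 .
\end{equation}

\subsection{Joining animals}

Let $\partial A$ be the set of edges with exactly one endpoint in $A$. Let
$\operatorname{con}(A)$ be the probability that the open edges inside $A$ connect
it. Then $w(A)=q^{|\partial A|}\operatorname{con}(A)$.

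Suppose that the animals $A_1,\dots,A_n$ are pairwise disjoint and non-adjacent,
that $J$ is a finite set, and that $U=J\cup\bigcup_iA_i$ is connected. Open the
edges of $U$ that touch $J\setminus\bigcup_iA_i$, and close the other edges that
touch this set. With $\beta=(pq)^{2d}$, this gives
\begin{equation}\label{e.join}
 w(U)\ge\beta^{|J|}\prod_i w(A_i).
\end{equation}
We write $A\circ A'$ for the animal obtained by translating the base of $A'$ to
$\head(A)+2e_d$ and adding the \emph{spacer} $\head(A)+e_d$. Then
$w(A\circ A')\ge\beta w(A)w(A')$ and $H(A\circ A')=H(A)+H(A')+2$.

\begin{lemma}[One-strand bounds]\label{l.one}
The mass $\zeta$ is finite. For $u\ge0$, $k\ge0$ and $0<\eta\le\zeta$,
\[
 \ssum_{H(A)\in[u,u+1)}w(A)\le\beta^{-1}e^{-\zeta u},\qquad
 \ssum_A w(A)|A|^ke^{(\zeta-\eta)H(A)}\le C_k\eta^{-dk-1}.
\]
\end{lemma}

\begin{proof}
Write $a(u)$ for the first sum. If $A_1,\dots,A_n$ have heights in $[u,u+1)$,
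they can be recovered from $U=A_1\circ\dots\circ A_n$. Indeed, $A_1$ consists of
the vertices below height $\min U+u+1$, the first spacer is the lowest remaining
vertex, and so on. For $0\le s<\zeta$ and all $n$, we thus have
\[
 \infty>F(s)\ge\beta^{n-1}a(u)^ne^{s(nu+2n-2)} .
\]
It follows that $\beta a(u)e^{s(u+2)}\le1$. Taking $u=0$ shows that
$\zeta<\infty$, and letting $s\uparrow\zeta$ gives the first bound.

For the second bound, animals with $c_0\diam A>2\zeta(H(A)+1)$ contribute at most
a constant, by Lemma~\ref{l.surface}. The others satisfy $|A|\le C(H(A)+1)^d$,
and we sum the first bound over integers $u$.
\end{proof}

\subsection{Cutting animals}

A \emph{slab} is an interval $I=(a,b]$ of heights, where infinite endpoints are
allowed. The \emph{pieces} of $A$ in $I$ are the connected components of
$\{x\in A:x\cdot\ell\in I\}$. Here connectivity refers to all lattice edges,
open or closed. An \emph{$m$-cutting} of $A$ is a partition of $\R$ into finitely
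many slabs whose finite endpoints $a$ satisfy $|A_a|\le m$. Its pieces are the
pieces of $A$ in these slabs.

\begin{lemma}[Cutting inequality]\label{l.cut}
Let $f\ge0$ be a translation-invariant function of animals, and put
$M=\sum^*_Gw(G)|G|^{4dm}f(G)$. Suppose that each animal in a family $\mathcal A$
is assigned an $m$-cutting with at most $N$ slabs. Then
\[
 \ssum_{A\in\mathcal A}w(A)\prod_{G\text{ a piece of }A}f(G)
 \le\bigl(C_m(1+M)\bigr)^{dmN},
\]
where $C_m$ depends only on $m$, $d$ and $p$.
\end{lemma}

\begin{proof}
Call an edge a \emph{link} if it joins two different pieces. A link crosses the
endpoint $a$ of some slab, and its lower vertex lies in $A\cap B_a$. So at most
$dm$ links cross each endpoint. Each piece therefore touches at most $2dm$ links.
Since $A$ is connected, there are at most $dmN$ pieces.

We claim that
\begin{equation}\label{e.factor}
 w(A)\le\prod_G w(G)\,(C|G|)^{2dm}.
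\end{equation}
First, $|\partial A|\ge\sum_G(|\partial G|-2dm)$. Next, if the open edges inside
$A$ connect it, then the open edges inside each piece $G$ divide it into at most
$2dm$ components. These events are independent for different pieces. A
configuration in $G$ with $i+1$ components becomes connected when $i$ suitable
edges are opened. This operation multiplies the probability by at least $p^i$,
and it is at most $(d|G|)^i$-to-one. The probability of at most $2dm$ components
is thus at most $(2d|G|/p)^{2dm}\operatorname{con}(G)$. This proves
\eqref{e.factor}.

Join the $k$ pieces by a spanning tree of links. Up to translation, $A$ is
determined by a rooted plane tree with $k$ vertices, the translation classes of
the pieces, and the endpoints and direction of each link in the tree. There are
at most $4^k$ trees, and at most $\prod_G(2d|G|)^{2dm}$ choices of links. By
\eqref{e.factor}, the sum in the lemma is at most $\sum_{k\le dmN}(C_m'M)^k$.
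\end{proof}

\section{The renewal abundance theorem}\label{s.wide}

\subsection{Counting strands at a fixed scale}

Let $\rho\ge1$ be an integer. For a finite set $S\subseteq\Z^{d-1}$, let $\nu(S)$
be the minimum of $3$ and the largest size of a subset of $S$ whose pairwise
distances exceed $\rho$. The function $\nu$ is subadditive under unions. Put
$\Psi(A)=\int\nu(A_h)\,dh$.

\begin{proposition}[Up to three strands]\label{p.strands}
For every $s\in(0,\zeta)$, there are $\rho$ and $\delta>0$ such that
\[
 \ssum_A w(A)\exp\{s\Psi(A)+2\delta\diam A\}<\infty .
\]
\end{proposition}

\begin{proof}
Fix $s<s_2<s_1<\zeta$ and put $\alpha=s/s_2$. By Lemma~\ref{l.surface}, choose
$m$ and $\delta$ so that
\[
 \ssum_A w(A)\exp\Bigl\{\frac{3\alpha s_1\Cr_m(A)+2\delta\diam A}{1-\alpha}\Bigr\}<\infty .
\]
By H\"older's inequality, it suffices to find $\rho$ for which
\begin{equation}\label{e.goal}
 \ssum_A w(A)\exp\{s_2\Psi(A)-3s_1\Cr_m(A)\}<\infty .
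\end{equation}
The sum $M_0=\sum^*_Gw(G)|G|^{4dm}e^{s_1(H(G)+2)}$ is finite by
Lemma~\ref{l.one}. Put $Q=e^{6s_1}(C_m(2+M_0))^{dm}$, and choose $L\ge2$ with
$e^{(s_1-s_2)L}\ge2Q$. Let
\[
 f(G)=\exp\bigl\{s_1\bigl(H(G)+2+3L\,\mathbf 1\{\diam G>\rho\}\bigr)\bigr\}.
\]
By dominated convergence, we may choose $\rho$ so that the constant $M$ of
Lemma~\ref{l.cut} is at most $M_0+1$.

Given $A$, set $a_0=\min A$. As long as it exists, let $a_j$ be the least level
in $[a_{j-1}+L,\infty)$ that is occupied and not $m$-crowded. (The map
$h\mapsto A_h$ is right-continuous and piecewise constant.) The resulting levels
$a_1,\dots,a_{N-1}$ define an $m$-cutting with $N$ slabs, and
$(N-1)L\le H(A)+2\le\Psi(A)$.

Every occupied level that is not crowded lies in one of the intervals
$[a_{j-1},a_{j-1}+L)$, $1\le j\le N$. If $h\in[a_{j-1}+2,a_{j-1}+L)$, then $S_h$
lies in the $j$th slab. If moreover all pieces in that slab have diameter at most
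$\rho$, then $\nu(A_h)$ is at most the number of pieces that meet $S_h$. A piece
$G$ meets $S_h$ for a set of levels of measure $H(G)+2$. Therefore
\[
 \Psi(A)\le\sum_G\bigl(H(G)+2+3L\,\mathbf 1\{\diam G>\rho\}\bigr)+3\Cr_m(A)+6N .
\]
By Lemma~\ref{l.cut}, the sum of $w(A)\exp\{s_1\Psi(A)-3s_1\Cr_m(A)\}$ over
animals with a given $N$ is at most $Q^N$. For these animals,
$e^{-(s_1-s_2)\Psi(A)}\le(2Q)^{-(N-1)}$. Summing over $N$ proves \eqref{e.goal}.
\end{proof}

\subsection{Geometry of distant strands}

The next lemma is deterministic. If two distant strands are connected within a
slab, then either some path is long and flat, or two strands run at an
intermediate distance for a long time.

\begin{lemma}[Intermediate separation]\label{l.hairpin}
Let $D\ge1$ and $L\ge4$, let $A$ be an animal, and let $I$ be a slab. Suppose that
\begin{enumerate}
\item every path in $A$ whose heights lie in a subinterval of $I$ of length at
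most $2L$ has diameter at most $D$; and
\item some piece of $A$ in $I$ has two vertices in a common double band whose
projections are more than $10D$ apart.
\end{enumerate}
Then there is an interval $W\subseteq I$ of length $L-3$ such that, for each
$h\in W$, the section $A_h$ contains two points whose distance lies in $(D,22D]$.
\end{lemma}

\begin{proof}
Consider the paths in $A$ with heights in $I$ whose ends lie in a common double
band and have projections more than $10D$ apart. Let $\gamma$ be a shortest such
path, with ends $x,y\in S_h$. Let $V$ be the set of its vertices in $S_h$.

We first check that $\diam\pi(V)\le20D$. By minimality, any two vertices of $V$
other than the pair $\{x,y\}$ have projections at most $10D$ apart. This suffices
if $V$ has a third vertex. Otherwise, by \eqref{e.cross}, the interior of
$\gamma$ lies entirely above or entirely below $S_h$. Its second and penultimate
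vertices then lie in a common band, so that minimality gives
$|\pi x-\pi y|\le10D+2$.

For $z\in V$, let $\sigma(z)$ be the maximal subpath of $\gamma$ through $z$ with
heights in $(h-L,h+L]$. By (1), it has diameter at most $D$, so it is not the
whole of $\gamma$. Call $z$ \emph{rising} if $\sigma(z)$ has a vertex of height
greater than $h+L-1$, and \emph{falling} if it has a vertex of height at most
$h-L+1$. Every $z\in V$ has at least one of these two types.

We claim that two vertices $z,z'\in V$ of the same type have projections more
than $3D$ apart. If $\pi(V)$ contains three points whose pairwise distances
exceed $3D$, this is clear. Otherwise, every point of $\pi(V)$ is within $3D$ of
$\pi x$ or of $\pi y$. Some two vertices $z,z'$ of $V$ that are consecutive along
$\gamma$ then have projections more than $4D$ apart. Between them, $\gamma$ stays
on one side of $S_h$. By (1), it leaves the height interval $(h-L,h+L]$, and it
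can do so only on that side. Hence $z$ and $z'$ have the same type.

By \eqref{e.cross}, both $\sigma(z)$ and $\sigma(z')$ meet $B_{h'}$ for every
$h'\in[h,h+L]$ in the rising case, and for every $h'\in[h-L+1,h-1]$ in the
falling case. At these levels we obtain two points of $A_{h'}$ at distance
greater than $3D-2D$ and at most $20D+2D$. Since $\gamma$ has heights in
$I=(a,b]$, these levels lie in $(a,b+1)$. We may therefore choose $W$ among them.
\end{proof}

\subsection{Costly slabs}

\begin{proof}[Proof of Theorem~\ref{t.abundance}]
Take $\rho$ and $\delta$ from Proposition~\ref{p.strands} with
$s=s_0:=9\zeta/10$. Put
\[
 m=2(2\rho+1)^{d-1},\qquad D=R/100,\qquad L=\delta D/\zeta .
\]
We take $R$ large, so that in particular $D\ge\rho$ and $L\ge4$.

Fix an animal $A$, and write $\nu(h)=\nu(A_h)$. Let $\varphi(h)$ equal $2$ at
$R$-wide levels, $1$ at other occupied levels, and $0$ elsewhere. Then
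$\nu\ge\varphi$ and $\int\varphi=H(A)+2+T_R(A)$. The function
$g=s_0\nu-\zeta\varphi$ vanishes at unoccupied levels and satisfies
\begin{equation}\label{e.g}
 g\ge-\zeta/5\ \text{ everywhere},\qquad g\ge7\zeta/10\ \text{ where }\nu>\varphi .
\end{equation}

\emph{Step 1: scores.}
Call an endpoint \emph{admissible} if it is infinite or is a level with
$\nu\in\{1,2\}$. In the latter case the section has at most $m$ points. A slab is
admissible if both of its endpoints are. The \emph{score} of an admissible slab
$J$ is
\[
 \sco(J)=\sum_{G\text{ a piece in }J}\bigl(s_0\Psi(G)+\delta\diam G\bigr)
 -\zeta\int_J\varphi .
\]
If $J=(a,b]$ and $h\in[a+2,b]$, then $S_h$ lies in $J$, so that
$\sum_G\nu(G_h)\ge\nu(h)$. Writing $\Delta(J)$ for the largest diameter of a
piece in $J$, we obtain $\sco(J)\ge\int_Jg+\delta\Delta(J)-6\zeta$.

Let $I$ be an admissible slab and $W\subseteq I$ a bounded interval. Extend $W$
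within $I$, on each side, to an admissible endpoint that is within distance one
of being the nearest possible. In the resulting slab $J$, the levels outside $W$
with $\nu\in\{1,2\}$ have measure at most two. At the other levels outside $W$,
we have $g\ge0$. Thus $J$ is admissible, $W\subseteq J\subseteq I$, and
\begin{equation}\label{e.extend}
 \sco(J)\ge\int_Wg+\delta\Delta(J)-7\zeta .
\end{equation}

\emph{Step 2: the cutting.}
Call an admissible slab \emph{costly} if its score is at least $\delta D/2$. A
costly slab contains a vertex of $A$, so we may choose a family of pairwise
disjoint costly slabs of maximal cardinality $n$. Its complement consists of at
most $n+1$ admissible slabs, which we call \emph{quiet}. Together these slabs form
an $m$-cutting with at most $2n+1$ slabs. By maximality, a quiet slab contains no
costly slab.

\emph{Step 3: pieces in a quiet slab.}
Let $I=(a,b]$ be quiet. Condition (1) of Lemma~\ref{l.hairpin} holds. Otherwise,
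\eqref{e.g} and \eqref{e.extend} would give a slab $J\subseteq I$ with
\[
 \sco(J)\ge\delta D-2L\zeta/5-7\zeta=\tfrac35\delta D-7\zeta ,
\]
and this slab is costly when $R$ is large.

Suppose that condition (2) also holds, and let $W$ be the interval that the lemma
supplies. For $h\in W$, the section contains two points at a distance in
$(D,22D]$. If $\varphi(h)=1$, then $\nu(h)\ge2$. If $\varphi(h)=2$, the section
has diameter greater than $100D$. It then contains a point farther than $50D$
from the first of the two points, and so farther than $28D$ from the second. Hence
$\nu(h)=3$. In both cases $\nu(h)>\varphi(h)$. By \eqref{e.g} and
\eqref{e.extend}, some slab $J\subseteq I$ has
\[
 \sco(J)\ge\tfrac7{10}\zeta(L-3)-7\zeta\ge\tfrac7{10}\delta D-10\zeta .
\]
This slab is again costly when $R$ is large, a contradiction.

Thus (2) fails. For $h\in[a+2,b]$, at least $\varphi(h)$ pieces in $I$ therefore
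meet $S_h$. Integrating over $h$,
\begin{equation}\label{e.quiet}
 \sum_{G\text{ a piece in }I}(H(G)+2)\ge\int_I\varphi-4 .
\end{equation}

\emph{Step 4: summation.}
Let $0<\eta<\zeta$ and $s=\zeta-\eta$, and put
\[
 f(G)=e^{s(H(G)+2)}+e^{s_0\Psi(G)+\delta\diam G}.
\]
Use the first term and \eqref{e.quiet} in quiet slabs, and the second term in
costly slabs. This gives
\[
 \prod_Gf(G)\ge\exp\bigl\{s(H(A)+T_R(A))+n\delta D/2-4\zeta(n+1)\bigr\}.
\]
By Lemma~\ref{l.one} and Proposition~\ref{p.strands}, the constant $M$ of
Lemma~\ref{l.cut} is at most $C\eta^{-C}$, where $C$ does not depend on $R$.
Hence
\[
 \ssum_Aw(A)e^{s(H(A)+T_R(A))}
 \le\sum_{n\ge0}e^{4\zeta(n+1)-n\delta R/200}\bigl(C\eta^{-C}\bigr)^{dm(2n+1)} .
\]
The series converges for $\eta=e^{-cR}$, provided that $c$ is small and $R$ is
large.
\end{proof}

By \eqref{e.wide}, an $R$-irreducible animal satisfies $T_R\ge H-1$. We conclude
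that
\begin{equation}\label{e.upper}
 \zeta_R\ge2\zeta-2e^{-cR}\qquad(R\ge R_0).
\end{equation}
Since $\zeta_R\ge\zeta$ for every $R$, this is the right-hand inequality of
Theorem~\ref{t.gap}.

\section{Asymptotic estimates via renewal theory}\label{s.renewal}

At an $R$-renewal level, the lower part of a cluster communicates with the upper
part through a finite amount of information. This gives an exact renewal equation
with a finite matrix kernel, whose entries are controlled by
Theorem~\ref{t.abundance}.

\subsection{States and segments}

Fix $s_*\in(0,\zeta)$. By Theorem~\ref{t.abundance} and \eqref{e.holder}, for
every sufficiently large $R$ there is $\delta>0$ such that
\begin{equation}\label{e.master}
 \ssum_Aw(A)\exp\{s_*(H(A)+T_R(A))+\delta\diam A\}<\infty .
\end{equation}
Fix such an $R$. In this section a \emph{cluster} is a finite connected subgraph
$X=(V,E)$ of the lattice. Its weight is $p^{|E|}q^{|\partial X|}$, where
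$\partial X$ consists of the edges outside $E$ that touch $V$. The weights of the
clusters with $V=A$ sum to $w(A)$. The height of an edge is the greater height of
its endpoints.

Let $h$ be an $R$-renewal level of $V$. Its \emph{anchor} is the
lexicographically first vertex of $V$ at height $h$. The \emph{state} at $h$
records
\begin{itemize}
\item the set $V\cap B_h$, translated so that the anchor is the origin;
\item the partition of this set induced by the edges of $X$ of height at most $h$;
\item whether $h=\min V$, and whether $h=\max V$.
\end{itemize}
There are finitely many states. We keep only those that occur in some cluster.
The \emph{lower part} of $X$ at $h$ consists of its vertices and edges of height
at most $h$. The \emph{upper part} consists of its vertices of height greater
than $h-1$ and its edges of height greater than $h$.

\begin{lemma}[Exchange]\label{l.exchange}
Suppose that clusters $X$ and $X'$ have the same state at respective $R$-renewal
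levels. Translate them so that the two anchors coincide, at height $h$ say. Then
the union of the lower part of $X$ and the upper part of $X'$ is a cluster. Its
$R$-renewal levels and states are those of $X$ up to $h$, and those of $X'$ from
$h$ onwards.
\end{lemma}

\begin{proof}
An edge of height greater than $h$ can touch a lower part only in $B_h$. Since
$X$ and $X'$ are connected, every component of either lower part meets $B_h$. The
two lower parts induce the same partition of the same subset of $B_h$. Replacing
one by the other therefore preserves connectedness, and preserves the partitions
at all later levels. The remaining data at a level up to $h$ depend only on the
lower part, and those at a level from $h$ onwards only on the upper part.
\end{proof}

Let $h_1<\dots<h_n$ be the $R$-renewal levels of $X$, with anchors
$x_1,\dots,x_n$. Put $h_0=-\infty$ and $h_{n+1}=\infty$. For $0\le j\le n$, the
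$j$th \emph{segment} consists of the vertices of $X$ with heights in
$(h_j-1,h_{j+1}]$ and the edges of $X$ with heights in $(h_j,h_{j+1}]$, together
with the anchors and states at its finite ends. Its weight has a factor $p$ for
each of its edges, and a factor $q$ for each edge of $\partial X$ with height in
$(h_j,h_{j+1}]$. The latter edges are determined by the segment, and the weight
of $X$ is the product of the weights of its segments. When $n=0$, the only
segment is $X$ itself.

By Lemma~\ref{l.exchange} and induction, translation classes of clusters with
$n\ge1$ correspond bijectively to sequences consisting of an initial segment,
$n-1$ middle segments and a final segment, each taken up to translation, with
matching states.

\begin{lemma}[Exponential moments of segments]\label{l.segments}
The sum over translation classes of segments satisfies
$\sum^*_Yw(Y)\exp\{2s_*H(Y)+\delta\diam Y\}<\infty$.
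\end{lemma}

\begin{proof}
For each state, fix a cluster and a level at which this state occurs. Complete a
segment $Y$, at each of its finite ends, by the corresponding fixed lower or
upper part. For given end states, this is an injection into the clusters, and it
multiplies the weight by a positive constant. The completed cluster has height at
least $H(Y)$ and diameter at least $\diam Y$. It has no $R$-renewal level
strictly between the ends of $Y$, so \eqref{e.wide} gives $T_R\ge H(Y)-2$. Now
apply \eqref{e.master}.
\end{proof}

\subsection{Meromorphic continuation}

\begin{proof}[Proof of Theorem~\ref{t.expansion}]
When $n\ge1$, the height of a cluster is
\[
 (h_1-\min V)+\sum_{j=1}^{n-1}(h_{j+1}-h_j)+(\max V-h_n).
\]
Each term is determined by one segment $Y$ and lies in $[0,H(Y)]$. Weight each
segment by the exponential of $s$ times its term, and sum over the segments with
given end states. The initial, middle and final segments give a row vector
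$\alpha(s)$, a square matrix $\Lambda(s)$ and a column vector $\omega(s)$. Let
$E(s)$ be the contribution to $F(s)$ of the clusters with $n=0$. By
Lemma~\ref{l.segments}, all of these are holomorphic for
$\operatorname{Re}s<2s_*$. For $\operatorname{Re}s\le0$,
\begin{equation}\label{e.renewal}
 F(s)=E(s)+\sum_{n\ge1}\alpha(s)\Lambda(s)^{n-1}\omega(s).
\end{equation}
Every state occurs in a cluster, and $F(0)<\infty$. Hence every entry of
$\sum_n\Lambda(0)^n$ is finite, and $\Lambda(0)$ has spectral radius less than
one. For $\operatorname{Re}s\le0$, the entries of $\Lambda(s)$ are bounded in
modulus by those of $\Lambda(0)$. So $F=E+\alpha(I-\Lambda)^{-1}\omega$ there. By
Cramer's rule, the right-hand side is meromorphic for $\operatorname{Re}s<2s_*$.
Now let $s_*\uparrow\zeta$.

To treat $F_r$, choose $R\ge r$. Every $r$-renewal level is then an $R$-renewal
level, and the state shows whether it is an interior $r$-renewal level. Deleting
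these states from \eqref{e.renewal} gives a formula for $F_r$, to which the same
argument applies.

In a lattice direction, $F$ is a power series in $z=e^{\lambda s}$. It converges
for $|z|<e^{\lambda\zeta}$ and extends meromorphically to
$|z|<e^{2\lambda\zeta}$. Subtract the principal parts at the finitely many poles
with $|z|\le e^{\lambda(2\zeta-\varepsilon)}$, and apply Cauchy's estimate to the
remainder. This gives the expansion. The same holds for $F_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tube}]
Translation invariance gives
\begin{equation}\label{e.marks}
 \chi^{\rm f}(t)=\ssum_Aw(A)\sum_{a,b\in A}e^{t\cdot(b-a)} .
\end{equation}
By Lemma~\ref{l.surface}, this converges absolutely when $\operatorname{Re}t$ is
small. Regard $a$ and $b$ as marks. Assign a mark to the $j$th segment if its
height lies in $(h_j,h_{j+1}]$, and let the state at $h_j$ also record which
marks have height at most $h_j$. Lemma~\ref{l.exchange} remains valid for marked
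clusters. If $a$ and $b$ belong to segments $i<j$, then
\[
 b-a=(x_{i+1}-a)+\sum_{i<k<j}(x_{k+1}-x_k)+(b-x_j),
\]
and symmetrically when $j<i$. In all cases, each marked segment contributes to
$b-a$ a vector that it determines. This vector is zero or is the difference of
two of its vertices.

We thus obtain a formula like \eqref{e.renewal} for $\chi^{\rm f}(t)$. By
Lemma~\ref{l.segments}, its ingredients are holomorphic on the tube over the
convex open set
\[
 U=\{s\ell+v:\ |s|<2s_*,\ \|v\|_1<\delta/2\},
\]
because the number of placements of the marks in $Y$ is polynomial in $\diam Y$.
Since $\chi^{\rm f}(0)<\infty$, the matrix again has spectral radius less than
one at the origin. So $\chi^{\rm f}$ extends meromorphically to the tube over
$U$.

As $\ell$ and $s_*$ vary, any two of these tubes intersect in a convex
neighbourhood of the origin, on which the two extensions agree. It remains to see
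that the sets $U$ cover $2\operatorname{int}\mathcal W$. Write a non-zero point
of this set as $2s\ell$ with $s>0$. Then $\chi^{\rm f}(s'\ell)<\infty$ for some
$s'>s$. Keeping only the base and the head in \eqref{e.marks} gives
$F(s')\le\chi^{\rm f}(s'\ell)$. Hence $s$ is less than the mass in direction
$\ell$, and we may take $s_*>s$.
\end{proof}

\subsection{The mass gap at width zero}

Landau's theorem \cite[Chapter II, Theorem 5b]{W} states that the Laplace
transform of a positive measure is singular at its abscissa of convergence, when
this abscissa is finite. By Theorem~\ref{t.expansion}, $F$ therefore has a pole
at $\zeta$. With Lemma~\ref{l.one}, we find that for all small $\eta>0$,
\begin{equation}\label{e.pole}
 c/\eta\le F(\zeta-\eta)\le C/\eta .
\end{equation}

\begin{proposition}[Mass gap]\label{p.zero}
We have $\zeta_0>\zeta$.
\end{proposition}

\begin{proof}
Let $A$ and $A'$ be $0$-irreducible. The height of the spacer in $A\circ A'$ is a
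$0$-renewal level, and the only possible lower ones are $\min A$ and $\max A$.
The map $(A,A')\mapsto A\circ A'$ is therefore at most three-to-one on
translation classes. It follows that $F(s)\ge\frac{\beta}{3}F_0(s)^2$ for
$0\le s<\zeta$. By \eqref{e.pole}, $F_0(\zeta-\eta)\le C\eta^{-1/2}$, so $F_0$
has no pole at $\zeta$. Being meromorphic, it is regular there, and Landau's
theorem gives $\zeta_0>\zeta$.
\end{proof}

\section{Dead ends and the strict inequality}\label{s.dead}

We now prove the left-hand inequality of Theorem~\ref{t.gap}. We form a block by
sliding two animals of nearly equal height towards each other and linking them
where they first come close. We then stack such blocks. The main point is that
the resulting animal has few representations of this form.

Fix $R\ge0$, and put $K=2d(R+2)+2$. Let $\eta=e^{-C_*K}$, where the large
constant $C_*$ will be chosen last. No other constant depends on $C_*$.

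\subsection{Regular animals}

Call $x\in A$ a \emph{pinch} if $\min A<x\cdot\ell<\max A$ and
$A\cap B_{x\cdot\ell}=\{x\}$. A pinch divides $A$ into two animals $A^-$ and
$A^+$, which share only $x$ and have no other edges between them. The vertex $x$
is the unique highest vertex of $A^-$ and the unique lowest vertex of $A^+$.
Moreover,
\[
 w(A)=q^{-2d}w(A^-)w(A^+),\qquad H(A)=H(A^-)+H(A^+).
\]
Dividing $A$ at all of its pinches gives $0$-irreducible animals, which we call
its \emph{beads}. Call $A$ \emph{$n$-regular} if every bead has diameter at most
$n$. For integers $l\ge0$, let $\mathcal R_l$ be the set of $n$-regular animals
with $H(A)\in[l,l+1)$, and put
$b_l=\sum^*_{A\in\mathcal R_l}w(A)e^{(\zeta-\eta)H(A)}$.

\begin{lemma}[Weight of regular animals]\label{l.regular}
If $C_*$ is large, there is a choice of $n\le C\log(1/\eta)$ for which
$\sum_{l\ge2K}b_l^2\ge c/\eta$.
\end{lemma}

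\begin{proof}
By Proposition~\ref{p.zero} and \eqref{e.holder}, the sum of $w(A)e^{\zeta H(A)}$
over $0$-irreducible animals of diameter greater than $n$ is at most $Ce^{-cn}$.
Divide an animal that is not $n$-regular into its first large bead and the parts
below and above this bead. We see that such animals contribute at most
\[
 C(1+F(\zeta-\eta))^2e^{-cn}\le C\eta^{-2}e^{-cn}
\]
to $F(\zeta-\eta)$. Taking $n$ to be a large multiple of $\log(1/\eta)$ and using
\eqref{e.pole}, we obtain $\sum_lb_l\ge c_1/\eta$ for some $c_1>0$.

Lemma~\ref{l.one} gives $b_l\le Ce^{-\eta l}$. If $C_1$ and $C_*$ are large, the
terms with $l<2K$ or $l>C_1/\eta$ therefore contribute at most $c_1/(2\eta)$.
Apply the Cauchy--Schwarz inequality to the remaining terms.
\end{proof}

\subsection{Two-strand blocks}

A \emph{block} is an animal $Z$ with $H(Z)\ge2K$ such that
\[
 \diam\pi(Z\cap B_h)>R+1\qquad\text{for all }h\in[\min Z+K,\max Z-K].
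\]

\begin{lemma}[Weight of blocks]\label{l.blocks}
If $C_*$ is large, then
\[
 \Theta:=\ssum_{Z\text{ a block}}w(Z)e^{2(\zeta-\eta)H(Z)}
 \ge e^{-CK}\eta^{-1}\bigl(\log(1/\eta)\bigr)^{-d}.
\]
\end{lemma}

\begin{proof}
\emph{Construction.}
Let $l\ge2K$ and $A,A'\in\mathcal R_l$. For $k\ge0$, consider the translate of
$A'$ whose base has projection $\pi(\base A)+ke_1$ and height in
$[\min A,\min A+1)$. It meets $A$ when $k=0$, and successive translates differ by
at most two in graph distance. Replace $A'$ by the last translate whose graph
distance from $A$ is at most $K-2$. This distance is then at least $K-3$. Let $P$
be a shortest lattice path from $A$ to $A'$, with ends $a$ and $a'$ and interior
$P^\circ$. Put $Z=A\cup P^\circ\cup A'$. By \eqref{e.join},
\[
 w(Z)\ge\beta^Kw(A)w(A'),\qquad H(Z)\ge\max\{H(A),H(A')\}.
\]

The interval $[\min Z+K,\max Z-K]$ is contained in $[\min A+1,\max A]$. For $h$
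in the latter interval, both $A$ and $A'$ meet $B_h$, by \eqref{e.cross}. Two
vertices of a band whose projections are at distance $r$ have graph distance at
most $2(d-1)r+1$. Since $2(d-1)(R+1)+1<K-3$, the animal $Z$ is a block.

\emph{Multiplicity.}
Fix $Z$. Since $l\le H(Z)\le l+2K$, there are at most $2K+1$ possible values of
$l$. Fix one of them, and one representation $(A,P,A')$. Let
$(\tilde A,\tilde P,\tilde A')$ be any representation with the same $l$, and let
$v$ be the first vertex of $\tilde P^\circ$. Because $\tilde P$ is a shortest
path, only its first interior vertex is adjacent to $\tilde A$, and only its last
is adjacent to $\tilde A'$. So $Z\setminus\{v\}$ has exactly two components, each
of height at least $l$.

We claim that, if $v\in A$, then $|v-a|\le n$. We may suppose that $v\ne a$. One
component of $Z\setminus\{v\}$ contains $\{a\}\cup P^\circ\cup A'$. The other, say
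$Y$, is a subset of $A$ with $H(Y)\ge l>H(A)-1$. By \eqref{e.cross}, $Y$ meets
$B_h$ for every $h\in[\min A+1,\max A]$. Every pinch of $A$ has its height in
this interval, and therefore belongs to $Y$. If $A$ has no pinch, then
$\diam A\le n$ and the claim holds. Otherwise, a bead containing $a$ also
contains a pinch. A path in this bead from $a$ to the pinch passes through $v$,
because it ends in $Y$. The claim follows.

Likewise, $|v-a'|\le n$ if $v\in A'$. There are thus at most $K+2(2n+1)^d$
possibilities for $v$. Given $v$, there are at most $e^{CK}$ possibilities for
$\tilde P^\circ$, and this set determines the pair $\{\tilde A,\tilde A'\}$. Each
$Z$ therefore has at most $e^{CK}n^d$ representations. We conclude that
$\Theta\ge e^{-CK}n^{-d}\sum_{l\ge2K}b_l^2$, and Lemma~\ref{l.regular} completes
the proof.
\end{proof}

\subsection{Stacking the blocks}

\begin{proof}[Proof of Theorem~\ref{t.gap}]
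In view of \eqref{e.upper} and Proposition~\ref{p.zero}, it remains to bound
$\zeta_R$ from above. Let $Z_1,\dots,Z_N$ be blocks. Translate them so that there
are \emph{centres} $y_0,\dots,y_N$ with
\[
 \base Z_j=y_{j-1}+e_d,\qquad \head Z_j=y_j-e_d .
\]
Around each centre $y_j$ we place a \emph{frame}. It consists of the rung
$\{y_j+ie_1:0\le i\le R+1\}$ and two uprights, formed by the vertices $x$ with
\[
 \pi x\in\{\pi y_j,\ \pi y_j+(R+1)e_1\},\qquad |x\cdot\ell-y_j\cdot\ell|\le K+2 .
\]
A frame is connected and has at most $CK$ vertices. Let $U$ be the union of the
blocks and the frames. By \eqref{e.join},
\[
 w(U)\ge e^{-CK(N+1)}\prod_jw(Z_j),\qquad H(U)\ge\sum_jH(Z_j).
\]

The animal $U$ is $R$-irreducible. Indeed, a level in $[\min U+1,\max U]$ either
lies in some interval $[\min Z_j+K,\max Z_j-K]$, or has a band that meets both
uprights of some frame. The only vertex that can have height in
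$(\min U,\min U+1)$ is the lowest vertex of the second upright at $y_0$, and its
band contains the lowest vertex of the first.

Finally, we bound the number of sequences that give the same $U$. The band at the
height of a centre contains only vertices of its frame. So this height is an
$(R+1)$-renewal level of $U$. By the definition of a block, every
$(R+1)$-renewal level lies within $K+2$ of the height of a centre. In a half-open
unit interval of heights, at most $(R+2)^{d-1}$ vertices lie at such levels,
since all of them belong to the band of the highest one. The centres are thus
among at most $CK^d(N+1)$ vertices determined by $U$, and they may be chosen in
at most $(CK^d)^{N+1}$ ways. Given the centres, the blocks are determined once we
specify which vertices of the frames belong to them. The total number of
sequences is at most $e^{CK(N+1)}$.

It follows that, for every $N$,
\[
 F_R(2\zeta-2\eta)\ge e^{-CK}\bigl(e^{-CK}\Theta\bigr)^N .
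\]
By Lemma~\ref{l.blocks}, $e^{-CK}\Theta>1$ once $C_*$ is large enough,
independently of $R$. Hence $F_R(2\zeta-2\eta)=\infty$. This means that
$2\zeta-\zeta_R\ge2e^{-C_*K}$, as required.
\end{proof}

\end{document}
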